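\documentclass[aps,prl,reprint,amsmath,amssymb]{revtex4-2}
\begin{document}
\title{The complete set of time-reversal relations for nonlinear wave mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The restrictions that time reversal places on harmonic generation and frequency mixing are determined in every order, for interacting and absorbing media. They are two explicit subspace conditions, fixed by the one-photon and multiphoton absorption channels that are open. The conditions are complete: at any temperature and for any magnetic point group, every finite set of allowed susceptibility values is attained exactly by some medium. Hence no nonlinear Onsager relation exists when all channels are open. Exact relations do survive partial absorption, among them one for four-wave mixing with two-photon and Raman losses. As an example, the second-harmonic contrast of time-reversed domains is bounded by absorption rates, with the best possible constant.
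\end{abstract}
\maketitle

Time reversal maps a magnetic domain onto its partner with all moments inverted. In linear optics the consequence is Onsager's relation, which gives the susceptibility of one domain in terms of that of the other, whether or not the crystal absorbs. In nonlinear optics a comparable rule is established for transparent media. Magnetic domains, however, are usually imaged by second harmonic generation (SHG) near resonance, where that rule fails. We show in this paper what replaces it. Each absorption channel removes a definite part of the constraints, the remainder can be written down in closed form, and no further constraint exists.

The subject began with the permutation symmetry of lossless media \cite{abdp}. Pan {\em et al.}~\cite{pan} used time reversal to show that, without dissipation, tensor elements even in the magnetization are real and odd ones imaginary. After SHG had been found to distinguish antiferromagnetic domains \cite{fiebig}, Trzeciecki and H\"ubner \cite{th} argued that frequency conversion is itself a form of dissipation. They concluded that time reversal does not apply and that the phases of the tensor elements are free. Later work has examined the role of losses more closely. Morimoto and Nagaosa \cite{mn} derived a second-order relation at imaginary frequencies and noted that a branch cut obstructs its continuation. Chen {\em et al.}~\cite{chen} sorted the resonant and nonresonant terms of $\chi^{(2)}$ for Bloch electrons by time parity. Bonbien and Manchon \cite{bm} decomposed general retarded correlators and found that, beyond linear order, time reversal does not select a permutation symmetry. Nonlinear fluctuation theorems \cite{fluct} give identities in all orders, but these involve noise correlations as well as susceptibilities. A recent account of response theory still records that no simple higher-order Onsager relation is available \cite{floer}. To our knowledge, the valid relations have not been listed, nor has it been proved that there are no others.

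Three questions have to be distinguished: (i) which relations hold when the medium absorbs at some of the frequencies involved, (ii) whether these are the only restrictions, and (iii) how much absorption a given departure from the lossless rule requires. We answer them in this order.

We set $\hbar=1$. A {\em medium} is a mixture of independent units of finite total density. Each unit has a self-adjoint Hamiltonian $H$ and starts in an eigenstate $|g\rangle$, whose energy is taken as zero. It couples to light through $-\mathbf E(t)\cdot\mathbf P$, where the Hermitian operators $P_i$ are uniformly bounded. A unit may contain any number of interacting degrees of freedom, including those responsible for damping. We write $\langle X\rangle$ for $\langle g|X|g\rangle$ integrated over the mixture. Zero temperature ($\beta=\infty$) means $H\ge0$. For $0<\beta<\infty$ the medium consists of systems with finite partition functions, and each eigenstate counts as a unit with its Boltzmann weight. We call the medium A. Its time reverse B is obtained by transforming $H$, $\mathbf P$ and $|g\rangle$ with an antiunitary operator $\Theta$ \cite{theta}. The even and odd susceptibilities are $\chi^{e,o}=(\chi^A\pm\chi^B)/2$.

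A {\em process} of order $n$ involves $n+1$ waves $a=0,\dots,n$, with frequencies $\omega_a$ that sum to zero and Cartesian indices $i_a$. Any wave may be the generated one. For fields $\propto e^{-i\omega_bt}$ this gives $n+1$ susceptibilities
\begin{equation}
\chi_a=\chi^{(n)}_{i_a,(i_b)_{b\ne a}}\bigl(\omega_a;(\omega_b)_{b\ne a}\bigr),
\end{equation}
which we collect, at fixed indices, into a vector $\chi\in\mathbb C^{n+1}$. A {\em channel} is a nonempty proper subset $I$ of the waves. Its frequency is $\omega_I=\sum_{a\in I}\omega_a$. We assume throughout that $\omega_I\ne0$ for every channel. Equal frequencies are permitted, so harmonic generation of every order is included.

The medium is {\em transparent} at $\nu$ if a fixed neighborhood of $\nu$ is free of the spectrum of $H$ for almost every unit. Let $\Sigma$ be a set of frequencies at which absorption is allowed, with $\Sigma\subset(0,\infty)$ for $\beta=\infty$ and $\Sigma=-\Sigma$ for $\beta<\infty$. A channel is {\em open} if $\omega_I\in\Sigma$, and closed otherwise. A medium is {\em admissible} if it is transparent at the frequencies of the closed channels and if $\chi^{A,B}$ are continuous near the process, so that they have values there. By a {\em cascade} we mean a pair of open channels $I\subsetneq J$; for $\beta<\infty$ we require $J\setminus I$ to be open too. Let $\mathbf 1_I$ be the indicator vector of $I$, let $\mathbf 1=(1,\dots,1)$, and put $\sigma_I=\mathbf 1-2\,\mathbf 1_I$. The results are expressed through two subspaces of $\mathbb R^{n+1}$,
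\begin{equation}
\label{spaces}
\begin{split}
\mathcal U&=\operatorname{span}\{\mathbf 1,\ \mathbf 1_{J\setminus I}: I\subsetneq J\text{ a cascade}\},\\
\mathcal V&=\operatorname{span}\{\sigma_I: I\text{ open}\}.
\end{split}
\end{equation}

We start from the standard loop form of the susceptibility \cite{orr,loop}. For an ordering $b=(b_0,\dots,b_n)$ of the waves, let $I_k=\{b_0,\dots,b_{k-1}\}$, $w_k=\omega_{I_k}$ and $s_k=\sigma_{I_k}(a)$. Writing $P_c$ for $P_{i_c}$, one has
\begin{equation}
\label{loop}
n!\,\chi^A_a=\lim_{\eta\downarrow0}\sum_b
\bigl\langle P_{b_n}G^{s_n}(w_n)\cdots P_{b_1}G^{s_1}(w_1)P_{b_0}\bigr\rangle ,
\end{equation}
where
\begin{equation}
\label{resolvent}
\begin{split}
G^\pm(w)&=(H-w\mp i\eta)^{-1}=R(w)\pm iD(w),\\
D(w)&=\eta\,[(H-w)^2+\eta^2]^{-1}\ge0 .
\end{split}
\end{equation}
To obtain Eq.~(\ref{loop}), expand the evolution operators on both sides of $P_a(t)$ in Dyson series. The time difference $\tau_k$ between $P_{b_k}$ and $P_{b_{k-1}}$ is positive to the right of $P_a$ and negative to its left, so its sign is $s_k$. Its integral is $is_k\int_{s_k\tau>0}e^{i(w_k-H)\tau-\eta|\tau|}d\tau=G^{s_k}(w_k)$. The correlation function is bounded in the $\tau_k$. Therefore each product converges, for any choice of signs, as a distribution in $w_1,\dots,w_n$. These variables are linear coordinates on the space of processes.

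Since $\Theta$ is antiunitary, $(\chi^B_a)^*$ is given by Eq.~(\ref{loop}) with the operators of A and with {\em all signs $s_k$ reversed}. Now insert $G^\pm=R\pm iD$. Let $C_{b,Q}$ be the limit of the product that has $D$ at the positions $k\in Q$ and $R$ elsewhere. It does not depend on $a$, and
\begin{equation}
\label{expand}
\begin{split}
n!\,\chi^A_a&=\sum_{b,Q}i^{|Q|}\,C_{b,Q}\prod_{k\in Q}\sigma_{I_k}(a),\\
n!\,(\chi^B_a)^*&=\sum_{b,Q}(-i)^{|Q|}\,C_{b,Q}\prod_{k\in Q}\sigma_{I_k}(a).
\end{split}
\end{equation}
Apply $C_{b,Q}$ to a product $\prod_k\varphi_k(w_k)$ of test functions supported close to the process. Such products determine the distribution locally. Each $D(w_k)$ turns into $\pi\varphi_k(H)$, which is zero if $I_k$ is closed. For $\beta<\infty$ there is a second restriction. Two factors $\varphi_k(H)$ and $\varphi_l(H)$, $k<l$, are both nonzero only if the system has two levels separated by nearly $w_l-w_k$. Both levels are populated, so transparency excludes this if $I_l\setminus I_k$ is closed.

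In every term that survives near the process, the channels selected by $Q$ thus form a chain $J_1\subsetneq\dots\subsetneq J_r$ of open channels, any two of which are a cascade. Their componentwise product is
\begin{equation}
\prod_{j=1}^r\sigma_{J_j}=
\begin{cases}
\mathbf 1-2\,\mathbf 1_{J_2\setminus J_1}-2\,\mathbf 1_{J_4\setminus J_3}-\cdots,&r\text{ even},\\
\sigma_{J_1}-\sigma_{J_2}+\dots+\sigma_{J_r},&r\text{ odd}.
\end{cases}
\end{equation}
The first vector lies in $\mathcal U$ and the second in $\mathcal V$. By Eq.~(\ref{expand}), $\chi^A+\chi^{B*}$ is a complex combination of vectors in $\mathcal U$, and $\chi^A-\chi^{B*}$ of vectors in $\mathcal V$. This answers question (i). {\em Every admissible medium satisfies, for every choice of Cartesian indices,}
\begin{equation}
\label{main}
\operatorname{Re}\chi^e,\ \operatorname{Im}\chi^o\in\mathcal U,
\qquad
\operatorname{Im}\chi^e,\ \operatorname{Re}\chi^o\in\mathcal V .
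\end{equation}

If no channel is open, Eq.~(\ref{main}) reduces to the rules of Refs.~\cite{abdp,pan}. If each open channel contains exactly one of the waves $a$ and $c$, then $v_a=-v_c$ for $v\in\mathcal V$ and $u_a=u_c$ for $u\in\mathcal U$. Hence
\begin{equation}
\label{two}
(\chi^B_a)^*=\chi^A_c ,
\end{equation}
which for $n=1$ is Onsager's relation. More generally, the susceptibilities of A determine those of B whenever $\mathcal U\cap\mathcal V=\{0\}$.

Consider, for instance, four-wave mixing in a medium transparent at all $\pm\omega_a$, with arbitrary two-photon and Raman absorption. Every open channel has two elements. There are then no cascades, and $\mathcal V$ is orthogonal to $\mathbf 1$. Each component of $(\chi^A+\chi^{B*})/2$ therefore equals the mean of the components of $\chi^A$, or
\begin{equation}
\label{four}
(\chi^B_a)^*=\tfrac12\bigl(\chi^A_0+\chi^A_1+\chi^A_2+\chi^A_3\bigr)-\chi^A_a .
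\end{equation}
In a nonmagnetic medium the four real parts are equal and the four imaginary parts sum to zero. For an isolated line this can be read off the familiar resonant terms \cite{shen}. Equation~(\ref{four}) is exact for the full susceptibilities, with continua in all two-photon channels at once.

We now turn to question (ii). Besides Eq.~(\ref{main}), the susceptibilities have the intrinsic symmetry: they are unchanged when waves of equal frequency are relabeled. We shall prove that nothing else restricts them. {\em Fix $0<\beta\le\infty$, the set $\Sigma$, and a finite list of processes of any orders $n\ge2$, no two of which agree up to a permutation and an overall sign. Prescribe for each process tensors $\chi^e_a$, $\chi^o_a$ that obey Eq.~(\ref{main}) and the intrinsic symmetry. Then some admissible medium at inverse temperature $\beta$ has exactly these susceptibilities.}

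The allowed prescriptions form a finite-dimensional real vector space $\mathcal X$. The attainable ones form a convex cone $\mathcal K\subset\mathcal X$, because media can be mixed. It is enough to show that $\mathcal K$ is dense. Indeed, any point of $\mathcal X$ lies inside a simplex, and stays inside when the vertices are moved slightly into $\mathcal K$.

Choose a process from the list and an ordering $b$, and put $w_0=0$. Take molecules with $n+1$ levels coupled in a ring,
\begin{equation}
\label{ring}
\begin{split}
E_k&=w_k+\varepsilon x_k,\qquad k=0,\dots,n,\\
\mathbf P&=\varepsilon\sum_{k}\mathbf d_{b_k}|k+1\rangle\langle k|+\text{H.c.},
\end{split}
\end{equation}
where levels are counted modulo $n+1$ and the $\mathbf d_c$ are complex vectors. Let their density be $\varepsilon^{-1}f(x)\,dx$, with $f\ge0$ smooth and compactly supported in the following open set $\Omega\subset\mathbb R^{n+1}$. A point belongs to $\Omega$ if $x_k\ne x_j$ whenever $j$ is populated, $k\ne j$ and $w_k-w_j\notin\Sigma$. For small $\varepsilon$ the medium is then transparent at the finitely many closed frequencies of the whole list. As $\varepsilon\to0$ the populations tend to $p_j\propto e^{-\beta w_j}$.

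For $\beta=\infty$ we use only orderings with $w_1,\dots,w_n>0$, so that level $0$ is the ground state and $p_j=\delta_{j0}$. Such an ordering can be made to pass through any given open channel or cascade. The given channels divide the waves into consecutive blocks (one block if none is given). Within each block one lists the positive frequencies first. The partial sums then rise and fall once in each block and stay positive until the last wave.

Insert this medium into Eq.~(\ref{loop}) for any listed process, of order $n'$ and with partial sums $w'_m$. Each term is a closed walk $j\to k_1\to\dots\to k_{n'}\to j$ on the ring. It carries the factor $\varepsilon^{n'}$ and the denominators
\begin{equation}
[w_{k_m}-w_j-w'_m]+\varepsilon(x_{k_m}-x_j)\mp i\eta .
\end{equation}
Call a denominator resonant if the bracket vanishes. No channel has zero frequency, so $0,w'_1,\dots,w'_{n'}$ are distinct. Resonant denominators therefore belong to distinct levels other than $j$, and their differences $x_{k_m}-x_j$ are independent integration variables. All other factors are smooth in $x$, uniformly for small $\varepsilon$. After integration over $x$, the limit $\eta\downarrow0$ is thus locally uniform in the frequencies, and the medium is admissible. A term with $r$ resonant denominators is $O(\varepsilon^{n'-r})$.

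Only fully resonant walks remain as $\varepsilon\to0$. Such a walk visits $n'+1\ge3$ distinct levels, so it goes once around the ring. Its frequencies are those of the chosen process or, if it runs backwards, their negatives. Hence the susceptibilities of all other listed processes tend to zero. The chosen process has no backward walk, since it would then contain two opposite frequencies. For it we obtain
\begin{equation}
\label{limit}
\begin{split}
n!\,\chi^A_a&\to\operatorname{Sym}\Bigl[\,\prod_c(\mathbf d_c)_{i_c}\int f\,\Phi_a\,dx\Bigr],\\
\Phi_a(x)&=\sum_jp_j\prod_{k\ne j}\frac1{x_k-x_j-i0\,\sigma_{I_{jk}}(a)} .
\end{split}
\end{equation}
Here $I_{jk}=\{b_j,\dots,b_{k-1}\}$ is taken cyclically, and Sym sums over the relabelings of waves of equal frequency. For B the vectors $\mathbf d_c$ are conjugated.

Real $\mathbf d_c$ thus give a purely even tensor. Multiplying $\mathbf d_0$ by $i$ gives $i$ times the same tensor as a purely odd one. Multiplying $\mathbf d_0$ by $-1$ reverses the sign, so the closure of $\mathcal K$ contains the real span of all these limits. Density follows if the vectors $\int f\Phi\,dx$, for all our $b$ and $f$, span $\mathcal U+i\mathcal V$ over the reals.

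Suppose, then, that real vectors $y,z$ satisfy $y\cdot\operatorname{Re}\Phi+z\cdot\operatorname{Im}\Phi=0$ on $\Omega$ for each of our orderings. We must show that $y\perp\mathcal U$ and $z\perp\mathcal V$. Since $\Omega=-\Omega$ and $\Phi(-x)=(-1)^n\Phi(x)^*$, the two terms vanish separately. Where all $x_k$ differ, $\Phi_a$ is a real rational function independent of $a$. It is not zero, because its residue at $x_1=x_0$ is proportional to $p_0-p_1\ne0$. Hence $y\cdot\mathbf 1=0$.

Next let $I=I_k$ be open. Points with $x_k=x_0$ and no other coincidence lie in $\Omega$. Near them
\begin{equation}
\operatorname{Im}\Phi=\frac{\pi(p_0-p_k)\,\delta(x_k-x_0)}{\prod_{m\ne0,k}(x_m-x_0)}\;\sigma_I .
\end{equation}
As $p_0\ne p_k$, we get $z\cdot\sigma_I=0$, and so $z\perp\mathcal V$.

Last, let $I=I_k$ and $J=I_l$ be a cascade. Points with $x_0=x_k=x_l$ and no other coincidence lie in $\Omega$. Near them the terms $j=0,k,l$ of $\Phi$ have two singular factors each. Up to a multiple of $\mathbf 1$, the real part of $\Phi$ is
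\begin{equation}
-\frac{\pi^2\delta(x_k-x_0)\delta(x_l-x_0)}{\prod_{m\ne0,k,l}(x_m-x_0)}
\bigl(p_0\sigma_{J\setminus I}+p_k\sigma_{J^c}+p_l\sigma_I\bigr).
\end{equation}
Put $Y_1=y\cdot\mathbf 1_I$ and $Y_2=y\cdot\mathbf 1_{J\setminus I}$. Using $y\cdot\mathbf 1=0$, we find
\begin{equation}
\label{triangle}
(p_0-p_k)Y_2=(p_k-p_l)Y_1 .
\end{equation}
For $\beta=\infty$ this says $Y_2=0$. For $\beta<\infty$ let $q_1=e^{-\beta\omega_I}$ and $q_2=e^{-\beta\omega_{J\setminus I}}$. Equation~(\ref{triangle}) becomes $(1-q_1)Y_2=q_1(1-q_2)Y_1$. Now $J\setminus I\subsetneq J$ is also a cascade, and it gives the same equation with the labels 1 and 2 exchanged. Together they yield $(1-q_1)(1-q_1q_2)Y_2=0$. Since $\omega_I$ and $\omega_J$ are nonzero, again $Y_2=0$. Thus $y\perp\mathcal U$, and the proof is complete.

Crystal symmetry is easily added. If a rotation combined with time reversal leaves A invariant, the rotation alone maps A onto B. So $\chi^e$ and $\chi^o$ transform as the $i$- and $c$-tensors of Birss \cite{birss}, with no complex conjugation involved. Conversely, let the prescribed tensors be invariant in this sense under a finite magnetic point group. Averaging the medium just constructed over the group leaves it admissible and leaves these tensors unchanged. {\em The prescription is then attained by a medium invariant under that group.}

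In particular, suppose that absorption is allowed at all frequencies and $n\ge2$. For each wave $a$, either $\{a\}$ or its complement is open, so $\mathcal V$ contains every $\sigma_{\{a\}}$. Since
\begin{equation}
\label{why}
\sum_a\sigma_{\{a\}}=(n-1)\,\mathbf 1 ,
\end{equation}
it follows that $\mathcal V=\mathbb R^{n+1}$. If $\omega_a$ and $\omega_c$ are both positive, $\{c\}\subsetneq\{a,c\}$ is a cascade; if both are negative, the complements of these sets form one. In either case $\mathbf 1_{\{a\}}\in\mathcal U$. At most one wave has no partner of equal sign, and $\mathbf 1\in\mathcal U$, so $\mathcal U=\mathbb R^{n+1}$ as well. Consequently, {\em with all channels open, no identity or inequality beyond the intrinsic symmetry constrains a finite list of these nonlinear susceptibilities, even in a nonmagnetic medium of given temperature.} Linear response is exceptional because for $n=1$ the right side of Eq.~(\ref{why}) vanishes and there are no cascades.

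Next we apply these results to SHG from two time-reversed domains. Here $\chi_0=\chi_{ijk}(-2\omega;\omega,\omega)$, while $\chi_1=\chi_{jik}(\omega;-2\omega,\omega)$ and $\chi_2=\chi_{kij}(\omega;-2\omega,\omega)$ describe down-conversion. Table~\ref{tab} lists the four possible cases. Absorption at only one of the two frequencies frees the phases of $\chi^e_0$ and $\chi^o_0$. Yet the SHG tensor of domain B can still be computed from measurements on domain A alone. This becomes impossible only when both frequencies are absorbed.

\begin{table}
\caption{\label{tab}Time-reversal relations for SHG at any temperature. The middle columns give vectors spanning $\mathcal U$ and $\mathcal V$.}
\begin{ruledtabular}
\begin{tabular}{lccc}
Open at & $\mathcal U$ & $\mathcal V$ & $(\chi^B_0)^*$\\ \hline
neither & $\mathbf 1$ & $0$ & $\chi^A_0$\\
$2\omega$ only & $\mathbf 1$ & $(1,-1,-1)$ & $\chi^A_1=\chi^A_2$\\
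$\omega$ only & $\mathbf 1$ & $(1,-1,1),\ (1,1,-1)$ & $\chi^A_1+\chi^A_2-\chi^A_0$\\
both & all & all & free
\end{tabular}
\end{ruledtabular}
\end{table}

The size of the domain contrast leads to question (iii), which we treat first in any order. We use the cutting argument behind the optical theorem \cite{veltman}, which Mukamel and co-workers have applied to wave mixing \cite{cut}. Keep $\eta>0$. The $P_c$ may be taken along any real polarization vectors. For a channel with $k$ elements, define
\begin{equation}
|\psi_I\rangle=\sum P_{b_{k-1}}G^+(w_{k-1})\cdots G^+(w_1)P_{b_0}|g\rangle ,
\end{equation}
summed over the orderings of $I$. Let $|\tilde\psi_I\rangle$ be built in the same way from the remaining waves, with frequencies $-\omega_c$. With integration over the mixture understood, set
\begin{equation}
\begin{gathered}
\Gamma_I=2\langle\psi_I|D(\omega_I)|\psi_I\rangle,\qquad
\tilde\Gamma_I=2\langle\tilde\psi_I|D(\omega_I)|\tilde\psi_I\rangle,\\
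X_I=\langle\tilde\psi_I|D(\omega_I)|\psi_I\rangle .
\end{gathered}
\end{equation}
As $\eta\downarrow0$, $\Gamma_I$ and $\tilde\Gamma_I$ become the golden-rule rates, at unit field amplitudes, of the two ways of depositing the energy $\omega_I$. We assume that for the open channels these limits exist uniformly near the process.

For a fixed ordering, let $T_m$ be the product in Eq.~(\ref{loop}) with $s_1,\dots,s_m$ positive and the other signs negative. The term contributing to $\chi_a$ has $b_m=a$, and
\begin{equation}
T_m=\tfrac12(T_0+T_n)+\tfrac12\sum_{k=1}^n\sigma_{I_k}(a)\,(T_k-T_{k-1}).
\end{equation}
The difference $T_k-T_{k-1}$ has $2iD$ at position $k$, only $G^+$ to its right, and only $G^-$ to its left. Its sum over all orderings with $I_k=I$ is $2iX_I$. Reversing all signs exchanges $T_0$ and $T_n$, so their sum cancels between $\chi^A$ and $\chi^{B*}$. Hence
\begin{equation}
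\label{cutting}
n!\,(\chi^A_a-\chi^{B*}_a)=i\lim_{\eta\downarrow0}\sum_I\sigma_I(a)\bigl(X^A_I+X^{B*}_I\bigr).
\end{equation}
The closed channels drop out, as they did in Eq.~(\ref{expand}). For the open ones, $D\ge0$ and the Cauchy--Schwarz inequality give $4|X_I|^2\le\Gamma_I\tilde\Gamma_I$. Testing Eq.~(\ref{cutting}) with nonnegative functions concentrating at the process, and using continuity, we obtain
\begin{equation}
\label{bound}
|\chi^A_a-\chi^{B*}_a|\le\frac1{2\,n!}\sum_{I\text{ open}}
\Bigl(\sqrt{\Gamma^A_I\tilde\Gamma^A_I}+\sqrt{\Gamma^B_I\tilde\Gamma^B_I}\Bigr).
\end{equation}

Now consider SHG at zero temperature in a medium transparent at $\omega$. Let the pump and the harmonic have linear polarizations $\mathbf e$ and $\mathbf e_0$. Only $I=\{1,2\}$ can be open. For a field $E_\nu e^{-i\nu t}+\text{c.c.}$, write $\gamma_1|E_{2\omega}|^2$ for the one-photon and $\gamma_2|E_\omega|^4$ for the two-photon transition rate per volume. Then $\tilde\Gamma_I=\gamma_1$ and $\Gamma_I=4\gamma_2$. Both rates are the same in the two domains. Indeed, passing to B amounts to replacing $G^+(\omega)$ by $G^-(\omega)$, which changes $\psi_I$ by $O(\eta)$ and $D^{1/2}\psi_I$ by $O(\eta^{1/2})$. Equation~(\ref{bound}) gives
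\begin{equation}
\label{contrast}
\bigl||\chi^A_0|-|\chi^B_0|\bigr|\le|\chi^A_0-\chi^{B*}_0|\le\sqrt{\gamma_1\gamma_2}.
\end{equation}
The intensities are proportional to $|\chi_0^{A,B}|^2$. In this geometry, {\em domain contrast requires both linear absorption of the harmonic and two-photon absorption of the pump} \cite{circular}.

The bound is attained. Take levels $0$, $3\omega/2$ and $E$, where $E$ has a smooth density $\rho$ concentrated near $2\omega$, and let
\begin{equation}
\mathbf P=\mathbf e\,(|1\rangle\langle0|+|2\rangle\langle1|)+\mathbf e_0|0\rangle\langle2|+\text{H.c.}
\end{equation}
With $\rho_0=\rho(2\omega)$, one has $\gamma_1=2\pi\rho_0$ and $\gamma_2=8\pi\rho_0/\omega^2$. Equation~(\ref{cutting}) gives $\chi^A_0-\chi^{B*}_0=4\pi i\rho_0/\omega=i\sqrt{\gamma_1\gamma_2}$. By the completeness result with $\Sigma=\emptyset$, a transparent admixture can shift $\chi^A_0$ and $\chi^{B*}_0$ by any common complex number, and it does not change the rates. We may thus arrange $\chi^B_0=0$ and $|\chi^A_0|^2=\gamma_1\gamma_2$. Both inequalities in Eq.~(\ref{contrast}) are then equalities.

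These results allow some earlier claims to be assessed. The freedom of the SHG phases asserted in Ref.~\cite{th} holds precisely when $\omega$ or $2\omega$ is open. It is not caused by frequency conversion, since the first row of Table~\ref{tab} is exact in a medium that does convert frequencies. Nor does absorption as such make time reversal inapplicable, as the next two rows show. Andrews {\em et al.}~\cite{andrews} inferred from time reversal that SHG and down-conversion have equivalent amplitudes. This concerns scattering amplitudes, in which all signs $s_k$ agree \cite{causal}. For the causal susceptibilities, the equivalence is guaranteed if and only if $\omega$ is closed. For a nonmagnetic medium, Eq.~(\ref{contrast}) reads $2|\operatorname{Im}\chi_0|\le\sqrt{\gamma_1\gamma_2}$. This special case expresses the positivity of the carrier injection rate in the two-color interference studied by Fraser {\em et al.}~\cite{fraser}.

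The scope of the completeness result should also be kept in mind. It concerns values at finitely many processes and says nothing about dispersion relations or sum rules. Processes with a channel of zero frequency, such as rectification and the Kerr effect, are excluded. The realizing media are mixtures of few-level molecules, and a narrower class of models may obey additional relations.

To summarize, time reversal constrains nonlinear wave mixing through Eq.~(\ref{main}), and every set of values compatible with this equation and with the intrinsic and point-group symmetries occurs. The lossless rules and the absence of any nonlinear Onsager relation are its two extremes. Between them lie exact relations for absorbing media, such as Eqs.~(\ref{two}) and (\ref{four}), while Eq.~(\ref{bound}) limits the departure from the lossless rule by measurable absorption rates.

\begin{thebibliography}{99}
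\bibitem{abdp} J. A. Armstrong, N. Bloembergen, J. Ducuing, and P. S. Pershan, Phys. Rev. {\bf 127}, 1918 (1962); P. S. Pershan, Phys. Rev. {\bf 130}, 919 (1963).
\bibitem{pan} R.-P. Pan, H. D. Wei, and Y. R. Shen, Phys. Rev. B {\bf 39}, 1229 (1989).
\bibitem{fiebig} M. Fiebig, D. Fr\"ohlich, B. B. Krichevtsov, and R. V. Pisarev, Phys. Rev. Lett. {\bf 73}, 2127 (1994).
\bibitem{th} M. Trzeciecki and W. H\"ubner, {\em Time-reversal symmetry in nonlinear optics}, arXiv:cond-mat/0008224.
\bibitem{mn} T. Morimoto and N. Nagaosa, arXiv:1706.08991.
\bibitem{chen} H. Chen, M. Ye, N. Zou, B.-L. Gu, Y. Xu, and W. Duan, arXiv:2110.13415.
\bibitem{bm} V. Bonbien and A. Manchon, arXiv:2202.05379.
\bibitem{fluct} R. L. Stratonovich, {\em Nonlinear Nonequilibrium Thermodynamics I} (Springer, Berlin, 1992); D. Andrieux and P. Gaspard, arXiv:0704.3318; M. Barbier and P. Gaspard, arXiv:1808.04791.
\bibitem{floer} S. Floerchinger, arXiv:2604.13637, Sec.~10.3.
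\bibitem{theta} The response of B does not depend on the choice of $\Theta$. One can always arrange $\Theta\mathbf P\Theta^{-1}=\mathbf P$, as required of an electric dipole. On the direct sum of a unit and its conjugate, the antiunitary exchange of the summands commutes with $H$ and $\mathbf P$, and A and B are two symmetry-broken states of this system. The derivation of Eq.~(\ref{main}) also covers time-odd couplings, such as magnetic dipoles, if $\chi^B$ is multiplied by $-1$ for each of them.
\bibitem{orr} B. J. Orr and J. F. Ward, Mol. Phys. {\bf 20}, 513 (1971).
\bibitem{loop} S. Mukamel, arXiv:0711.2813. For retarded and advanced multipoint functions as boundary values of one analytic function, see T. S. Evans, Nucl. Phys. B {\bf 374}, 340 (1992).
\bibitem{shen} Y. R. Shen, {\em The Principles of Nonlinear Optics} (Wiley, New York, 1984).
\bibitem{birss} R. R. Birss, {\em Symmetry and Magnetism} (North-Holland, Amsterdam, 1964).
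\bibitem{veltman} M. Veltman, Physica {\bf 29}, 186 (1963).
\bibitem{cut} C. A. Marx, U. Harbola, and S. Mukamel, arXiv:0711.2094; S. Mukamel and S. Rahav, Adv. At. Mol. Opt. Phys. {\bf 59}, 223 (2010).
\bibitem{circular} This statement refers to electric-dipole SHG with linear polarizations. Complex polarization vectors are conjugated together with $\chi^B$. The experiment of Ref.~\cite{fiebig} uses circular light and a magnetic-dipole term, so Eq.~(\ref{contrast}) does not apply to it as written.
\bibitem{andrews} D. L. Andrews, S. Naguleswaran, and G. E. Stedman, Phys. Rev. A {\bf 57}, 4925 (1998).
\bibitem{causal} S. Mukamel, arXiv:0707.3458.
\bibitem{fraser} J. M. Fraser, A. I. Shkrebtii, J. E. Sipe, and H. M. van Driel, Phys. Rev. Lett. {\bf 83}, 4192 (1999).
\end{thebibliography}
\end{document}
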